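\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cB{{\mathcal B}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Nowhere-zero flows and clique minors in oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2006 Hochst\"attler and Ne\v{s}et\v{r}il defined flows and colourings of an oriented matroid using the integer lattices spanned by its signed circuits and cocircuits. We prove that an oriented matroid with an odd number of independent sets has a nowhere-zero $2$-flow, and deduce that Jaeger's theorem on flows and spanning trees extends to all oriented matroids. This settles the qualitative form of Hadwiger's conjecture for oriented matroids in every minor-closed class which omits a rank two uniform matroid: the chromatic number is bounded on such a class if and only if the class omits a clique. In particular this applies to the matroids representable over a fixed finite field. For frame matroids we obtain a linear bound with no restriction on rank two minors. We also construct $3$-connected non-regular oriented matroids whose flow lattices have linear codimension, and answer a question of Gioan and Yuen on reversal classes.
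\end{abstract}

\section{Introduction}

Let $\cO$ be an oriented matroid on a finite set $E$, and regard its signed circuits and cocircuits as vectors in $\{0,\pm1\}^E$. Following Hochst\"attler and Ne\v{s}et\v{r}il \cite{HNes}, a \emph{flow} of $\cO$ is an integer linear combination of circuits and a \emph{coflow} is an integer linear combination of cocircuits. A flow or coflow $x$ is a \emph{nowhere-zero $k$-flow} or \emph{$k$-coflow} if $0<|x_e|<k$ for all $e\in E$. The \emph{chromatic number} $\chi(\cO)$ of a loopless oriented matroid is the least $k$ for which $\cO$ has a nowhere-zero $k$-coflow. When $\cO$ comes from a directed graph, this is the chromatic number of the underlying graph.

Hochst\"attler \cite{Hoc} proposed an extension of Hadwiger's conjecture to this setting, in which $\chi(\cO)$ is controlled by the largest $t$ such that the cycle matroid $M(K_t)$ is a minor of $\cO$. Goddyn and Hochst\"attler \cite{GH} showed that its restriction to regular matroids is equivalent to Hadwiger's conjecture for graphs together with Tutte's $4$-flow and $5$-flow conjectures. Beyond regular matroids, attention has centred on the case of no $M(K_4)$-minor. For example, orientations of bicircular matroids \cite{GHN} and of their duals \cite{GPH} are known to be $3$-colourable. The general upper bound is $\chi(\cO)\leq r+1$ for an oriented matroid of rank $r$, due to Hochst\"attler and Nickel \cite{HNchrom}.

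Hadwiger's conjecture for graphs has recently been disproved \cite{OAI}. Its qualitative form is a classical theorem of Wagner \cite{Wag}: graphs with no $K_t$-minor have chromatic number bounded by a function of $t$. Norin and Steiner \cite{NS} have shown that this function is linear. For oriented matroids, the basic question is therefore whether the analogue of Wagner's theorem holds.
\begin{quote}
Is the chromatic number of a loopless oriented matroid with no $M(K_t)$-minor bounded by a function of $t$?
\end{quote}
As far as we know, this was open even when the underlying matroid is ternary. We show that the answer is yes in every minor-closed class which omits some line $U_{2,m}$ (Theorem~\ref{thm:wagner}), and hence for the matroids representable over any fixed finite field. We also obtain a bound which is linear in $t$ for frame matroids, where arbitrarily long lines are allowed (Theorem~\ref{thm:frame}). We do not settle the question for arbitrary oriented matroids.

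For regular matroids one can construct a coflow over a finite group and then lift it to an integer coflow with small entries. This is how Jaeger \cite{Jae} proved that a graph having $k$ spanning trees with no common edge has a nowhere-zero $2^k$-flow. The lifting step relies on total unimodularity, and its absence is the main obstacle in general. We replace it with a parity argument. Our main tool states that every oriented matroid with an odd number of spanning sets has a nowhere-zero $2$-coflow (Theorem~\ref{thm:parity}). It implies that every independent set lies in the support of a $\{0,\pm1\}$-coflow, so Jaeger's theorem holds for all oriented matroids (Theorem~\ref{thm:jaeger}). The proof uses the operation of reversing a positive cocircuit, which was studied by Gioan \cite{Gio}, together with the duality theorem of oriented matroid programming.

One might hope to avoid this argument by showing that non-regular oriented matroids have so many flows that they are easy to colour. Hochst\"attler and Nickel \cite{HNflow} determined the lattice of flows for uniform oriented matroids and for those of rank three, and closed their paper with questions about the $3$-connected case suggested by computer experiments. In the classes they treat, the flow lattice of a $3$-connected non-regular oriented matroid on $n$ elements has dimension at least $n-1$. We show that this fails in general: the dimension can be as small as $(2n+4)/3$ (Theorem~\ref{thm:dimension}). In a similar spirit, Gioan and Yuen \cite{GY} asked whether there is a constant $K>1$ such that every non-regular oriented matroid has at least $K$ times as many bases as circuit-cocircuit reversal classes. We show that there is not, even for $3$-connected matroids (Theorem~\ref{thm:whirl}).

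Section~\ref{sec:prelim} collects the results on matroids and oriented matroids that we need. We prove the parity theorem in Section~\ref{sec:parity} and apply it to colourings in Section~\ref{sec:colour}. Section~\ref{sec:examples} contains the two families of $3$-connected examples, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}

Our matroid terminology follows \cite{Oxl}. Let $M$ be a matroid on $E$ with rank function $r$. A set $S\subseteq E$ is \emph{spanning} if $r(S)=r(E)$.

\begin{definition}
A matroid is \emph{odd} if it has an odd number of spanning sets. A set $A\subseteq E$ is \emph{odd in $M$} if the restriction $M|A$ is odd.
\end{definition}

An odd matroid has no loops, since adding or removing a loop pairs up the spanning sets. We will use two kinds of odd sets.

\begin{lemma}\label{lem:oddsets}
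Let $A\subseteq E$. If $A$ is independent, or if $M|A$ is the cycle matroid of a bipartite graph, then $A$ is odd in $M$.
\end{lemma}

\begin{proof}
If $A$ is independent then $M|A$ has exactly one spanning set. Suppose that $M|A$ is the cycle matroid of a bipartite graph $(V,A)$, and let $c(S)$ be the number of components of $(V,S)$. Counting proper $2$-colourings by inclusion-exclusion gives
\[
2^{c(A)}=\sum_{S\subseteq A}(-1)^{|S|}2^{c(S)} \, .
\]
Divide by $2^{c(A)}$ and reduce modulo two. The terms which survive are those with $c(S)=c(A)$, and these correspond to the spanning sets of $M|A$.
\end{proof}

The next two theorems allow us to cover a matroid by few independent sets.

\begin{theorem}[\cite{Edm}]\label{thm:edmonds}
Let $k$ be a positive integer. Then $E$ is the union of $k$ independent sets of $M$ if and only if $|A|\leq k\,r(A)$ for all $A\subseteq E$.
\end{theorem}

\begin{theorem}[\cite{GW}]\label{thm:density}
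For all integers $\ell,t\geq2$ there is an integer $\lambda(\ell,t)$ such that every simple matroid $M$ with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor satisfies $|E|\leq\lambda(\ell,t)\,r(E)$.
\end{theorem}

Nelson, Norin and Rivera Omana \cite{NNR} proved that we may take $\lambda(\ell,t)=\lceil\ell^{(\ell-1)^2t^4\log t}\rceil$ when $t$ is sufficiently large.

\subsection{Oriented matroids}

Let $\cO$ be an oriented matroid on $E$ with underlying matroid $M$. Circuits, cocircuits and covectors of $\cO$ will always be signed. For $X,T\in\{0,\pm1\}^E$ we write $X\leq T$, and say that $X$ \emph{conforms} to $T$, if $X_e\in\{0,T_e\}$ for all $e\in E$. A \emph{tope} is a covector with no zero entries. The cocircuits are the covectors whose zero set is a hyperplane of $M$. In particular, no cocircuit vanishes on a basis. The following facts can be found in \cite[Chapters 3, 4 and 7]{BLSWZ}.

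\begin{enumerate}[label=(O\arabic*)]
\item\label{o:orth} If $C$ is a circuit and $Y$ is a cocircuit, then the products $C_eY_e$ are either all zero or include both $1$ and $-1$.
\item\label{o:elim} If $X\neq-X'$ are circuits and $X_f=-X'_f\neq0$, then there is a circuit $Z$ with $Z_f=0$ and $Z_e\in\{0,X_e,X'_e\}$ for all $e$. The same holds for cocircuits.
\item\label{o:tope} A vector $T\in\{\pm1\}^E$ is a tope if and only if no circuit conforms to $T$. If $T$ is a tope and $Y\leq T$ is a cocircuit, then the composition $(-Y)\circ T=T-2Y$ is a tope.
\item\label{o:minor} Let $F\subseteq E$. The circuits of $\cO\setminus F$ are the circuits of $\cO$ which vanish on $F$, and its covectors are the restrictions of the covectors of $\cO$. The cocircuits of $\cO/F$ are the cocircuits of $\cO$ which vanish on $F$.
\item\label{o:count} If $\cO$ is loopless, then its number of topes is $\sum_{S\subseteq E}(-1)^{|S|-r(S)}$.
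\item\label{o:free} If $r(E)\geq1$, then $\cO$ has a rank-preserving extension by a new element $g$ such that every circuit containing $g$ has $r(E)+1$ elements. Any lexicographic extension with respect to an ordered basis has this property.
\end{enumerate}

We also need the duality theorem of oriented matroid programming, due to Bland \cite{Bla} and to Lawrence; see \cite[Section 10.1]{BLSWZ}. It is usually stated for $T=(1,\dots,1)$ and $\varepsilon=1$. The form below follows by reorientation.

\begin{theorem}\label{thm:duality}
Let $\cO'$ be an oriented matroid on $E\cup\{g,h\}$, where $g,h$ are distinct elements not in $E$. Let $T\in\{\pm1\}^E$ and $\varepsilon\in\{\pm1\}$. Then exactly one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a circuit $C$ with $C|_E\leq T$, $C_g=\varepsilon$ and $C_h=0$, or there is a cocircuit $Y$ with $Y|_E\leq T$, $Y_g=0$ and $Y_h=1$.
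\item There are a circuit $C$ and a cocircuit $Y$ with $C|_E\leq T$, $Y|_E\leq T$, $C_h=1$, $Y_g=\varepsilon$, and $C_eY_e=0$ for all $e\in E$.
\end{enumerate}
\end{theorem}

\subsection{Coflows}

We write $L(\cO)\subseteq\ZZ^E$ for the lattice of coflows of $\cO$. The flows of $\cO$ are the coflows of the dual $\cO^*$. By \ref{o:minor}, a coflow of $\cO/F$ becomes a coflow of $\cO$ when it is extended by zeros. We will combine coflows in the usual way.

\begin{lemma}\label{lem:combine}
Let $X^1,\dots,X^k\in\{0,\pm1\}^E$ be coflows of $\cO$ whose supports cover $E$. Then $\chi(\cO)\leq2^k$.
\end{lemma}

\begin{proof}
Put $x=\sum_{i=1}^k2^{i-1}X^i$, so that $|x_e|\leq2^k-1$ for all $e$. If $i$ is the least index with $X^i_e\neq0$, then $x_e\equiv2^{i-1}\pmod{2^i}$, and hence $x_e\neq0$.
\end{proof}

\section{\boldmath Odd matroids and nowhere-zero $2$-coflows}\label{sec:parity}

In this section we show that every orientation of an odd matroid has a tope which is a coflow. The idea is easiest to see when $\cO$ is realised by vectors $v_e\in\RR^r$. Each tope $T$ gives a pointed cone, generated by the vectors $T_ev_e$. Walk from a generic direction $g$ to $-g$ along a generic half-circle. The walk crosses an odd number of facets of the cone exactly when the cone contains $g$ or $-g$. On the other hand, each facet is shared with the cone of a second tope, which differs from $T$ by twice a cocircuit. We will carry out this double count for an arbitrary oriented matroid.

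\subsection{Marked pairs}

Throughout this subsection $\cO$ is a loopless oriented matroid of rank $r\geq1$ on $E$. Applying \ref{o:free} twice, we fix an extension $\cO'$ of $\cO$ to $E\cup\{g,h\}$ which has rank $r$, and in which every circuit meeting $\{g,h\}$ has $r+1$ elements.

For $\varepsilon\in\{\pm1\}$, let $\cB_\varepsilon$ be the set of topes $T$ of $\cO$ for which $\cO'$ has a circuit $C$ with $C|_E\leq T$, $C_g=\varepsilon$ and $C_h=0$. Clearly $\cB_{-1}=-\cB_1$. Our first lemma is a form of the classical count of the regions which miss a generic hyperplane, see \cite{GZ}.

\begin{lemma}\label{lem:bounded}
The sets $\cB_1$ and $\cB_{-1}$ are disjoint, and $|\cB_1|$ is odd if and only if $M$ is odd.
\end{lemma}

\begin{proof}
Suppose that $T\in\cB_1\cap\cB_{-1}$, and let $C,C'$ be the corresponding circuits. Both have non-zero restrictions to $E$ which conform to $T$, so $C\neq-C'$. Eliminating $g$ by \ref{o:elim} gives a circuit of $\cO$ which conforms to $T$. This contradicts \ref{o:tope}.

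Let $\tau$ and $\tau'$ be the numbers of topes of $\cO$ and $\cO'\setminus h$. By \ref{o:tope}, a vector $(T,\varepsilon)\in\{\pm1\}^{E\cup\{g\}}$ is a tope of $\cO'\setminus h$ if and only if $T$ is a tope of $\cO$ and $T\notin\cB_\varepsilon$. Hence $\tau'=2\tau-2|\cB_1|$. For $S\subseteq E$, the rank of $S\cup\{g\}$ is $r(S)$ if $S$ is spanning and $r(S)+1$ otherwise. Thus \ref{o:count} gives
\[
\tau'=\tau+\sum_{S\text{ not spanning}}(-1)^{|S|-r(S)}-\sum_{S\text{ spanning}}(-1)^{|S|-r}
=2\tau-2\sum_{S\text{ spanning}}(-1)^{|S|-r} \, .
\]
It follows that $|\cB_1|=\sum_{S\text{ spanning}}(-1)^{|S|-r}$, which has the same parity as the number of spanning sets.
\end{proof}

\begin{definition}
Let $T$ be a tope of $\cO$ and let $Y$ be a cocircuit of $\cO'$ with $Y|_E\leq T$. The pair $(T,Y)$ is \emph{marked} if there is a circuit $C$ of $\cO'$ with $C|_E\leq T$, $C_h=1$, and $C_eY_e=0$ for all $e\in E$. We call $C$ a \emph{witness} for $(T,Y)$.
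\end{definition}

\begin{lemma}\label{lem:witness}
Let $(T,Y)$ be a marked pair with witness $C$, and put $I=E\cap\supp C$. Then:
\begin{enumerate}[label=(\alph*)]
\item $I\cup\{g\}$ is a basis of $\cO'$ and $Y_g\neq0$;
\item $Y|_E$ is a cocircuit of $\cO$;
\item $(T-2Y|_E,-Y)$ is a marked pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_h\neq0$, the support of $C$ has $r+1$ elements, and any $r$ of them form a basis. The cocircuit $Y$ vanishes on $I$, so $I$ is not a basis. Hence $|I|=r-1$ and $\supp C=I\cup\{g,h\}$. Both $I\cup\{g\}$ and $I\cup\{h\}$ are bases, so $Y_g$ and $Y_h$ are non-zero. This proves (a).

The zero set of $Y$ is the hyperplane spanned by $I$. It avoids $g$ and $h$, so it is the hyperplane $\cl(I)$ of $M$. Since $Y|_E$ is a covector of $\cO$, this proves (b).

By (b) and \ref{o:tope}, $T'=T-2Y|_E$ is a tope of $\cO$, and $-Y|_E\leq T'$. The topes $T$ and $T'$ agree on $I$, so $C$ is also a witness for $(T',-Y)$.
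\end{proof}

\begin{lemma}\label{lem:unique}
For each tope $T$ of $\cO$ and each $\varepsilon\in\{\pm1\}$, there is at most one marked pair $(T,Y)$ with $Y_g=\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $(T,Y^1)$ and $(T,Y^2)$ are two such pairs with $Y^1\neq Y^2$. Let $C^1,C^2$ be witnesses and put $I_j=E\cap\supp C^j$. Applying \ref{o:elim} to $Y^1$ and $-Y^2$, we obtain a cocircuit $Z$ of $\cO'$ with $Z_g=0$ and $Z_e\in\{0,Y^1_e,-Y^2_e\}$ for all $e$.

For $e\in I_1$ we have $Y^1_e=0$ and $C^1_e=T_e$, so $Z_e\in\{0,-T_e\}$ and $C^1_eZ_e\leq0$. Since $I_1\cup\{g\}$ is a basis and $Z_g=0$, the cocircuit $Z$ is non-zero somewhere on $I_1$. By \ref{o:orth} some product $C^1_fZ_f$ is positive, and the only possibility is $f=h$. Hence $Z_h=1$.

For $e\in I_2$ we have $Z_e\in\{0,T_e\}$, so $C^2_eZ_e\geq0$. The same argument now gives $Z_h=-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}
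A tope $T$ of $\cO$ belongs to an odd number of marked pairs if and only if $T\in\cB_1\cup\cB_{-1}$.
\end{lemma}

\begin{proof}
Say that $T$ is \emph{unbounded} if $\cO'$ has a cocircuit $Y$ with $Y|_E\leq T$, $Y_g=0$ and $Y_h=1$. By Theorem~\ref{thm:duality}, there is a marked pair $(T,Y)$ with $Y_g=\varepsilon$ if and only if $T\notin\cB_\varepsilon$ and $T$ is not unbounded. This pair is unique by Lemma~\ref{lem:unique}, and no marked pair has $Y_g=0$ by Lemma~\ref{lem:witness}(a). Hence a tope outside $\cB_1\cup\cB_{-1}$ belongs to either zero or two marked pairs.

Now suppose that $T\in\cB_\varepsilon$, and let $C$ be the corresponding circuit. Then $E\cap\supp C$ is a basis. If $Y$ were a cocircuit with $Y|_E\leq T$ and $Y_g=0$, then all the products $C_eY_e$ would be non-negative and at least one would be positive. This contradicts \ref{o:orth}, so $T$ is not unbounded. Since $T\notin\cB_{-\varepsilon}$ by Lemma~\ref{lem:bounded}, $T$ belongs to exactly one marked pair.
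\end{proof}

\subsection{The parity theorem}

We can now prove our main tool.

\begin{theorem}\label{thm:parity}
Let $\cO$ be an oriented matroid whose underlying matroid is odd. Then some tope of $\cO$ is a coflow. In particular, $\cO$ has a nowhere-zero $2$-coflow.
\end{theorem}

\begin{proof}
The matroid is loopless. If it has rank zero then $E=\emptyset$ and there is nothing to prove, so we may use the notation of the previous subsection. Put $L=L(\cO)$, and let $Q$ be a coset of $2L$ in $\ZZ^E$.

By Lemma~\ref{lem:witness}, the map $(T,Y)\mapsto(T-2Y|_E,-Y)$ is an involution on the set of marked pairs. It has no fixed points, and it preserves the coset of $T$ because $Y|_E\in L$. Hence the number of marked pairs $(T,Y)$ with $T\in Q$ is even. Lemmas~\ref{lem:bounded} and \ref{lem:degree} now give
\begin{equation}\label{eq:cosets}
|\cB_1\cap Q|\equiv|\cB_{-1}\cap Q|=|\cB_1\cap(-Q)|\pmod2 \, .
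\end{equation}
The cosets $Q$ with $Q\neq-Q$ come in pairs, and by \eqref{eq:cosets} each pair contains an even number of members of $\cB_1$. Since $|\cB_1|$ is odd by Lemma~\ref{lem:bounded}, some tope $T\in\cB_1$ lies in a coset $Q$ with $Q=-Q$. Then $2T=T-(-T)\in2L$, and so $T\in L$.
\end{proof}

The spanning sets of $M^*$ are the complements of the independent sets of $M$, so duality gives the following.

\begin{corollary}
Every oriented matroid with an odd number of independent sets has a nowhere-zero $2$-flow.
\end{corollary}

\begin{example}
For $m\geq2$ the line $U_{2,m}$ has $2^m-m-1$ spanning sets, so it is odd exactly when $m$ is even. In this case each of its orientations has a nowhere-zero $2$-coflow. When $m$ is odd, every cocircuit has an even number of elements. Every coflow then has even coordinate sum, and so there is no nowhere-zero $2$-coflow.
\end{example}

A $\{0,\pm1\}$-coflow of a restriction of $\cO$ need not have an obvious extension to $\cO$ with small entries. Our next result shows that being odd is a property which does pass from a restriction to the whole oriented matroid, in the form that we need.

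\begin{theorem}\label{thm:cover}
Let $\cO$ be an oriented matroid on $E$ with underlying matroid $M$, and let $A$ be odd in $M$. Then $\cO$ has a coflow $X\in\{0,\pm1\}^E$ with $A\subseteq\supp X$.
\end{theorem}

\begin{proof}
Let $J$ be a basis of $M/A$ and put $A'=A\cup J$. Then $A'$ is spanning in $M$. The elements of $J$ are coloops of $M|A'$, so $M|A'$ and $M|A$ have the same number of spanning sets. Thus $A'$ contains an odd number of spanning sets of $M$.

We count the pairs $(F,S)$ such that $S$ is a spanning set of $M$ and $F\subseteq S\setminus A'$. A given $S$ lies in $2^{|S\setminus A'|}$ pairs, and this number is odd exactly when $S\subseteq A'$. The total number of pairs is therefore odd. For a given $F\subseteq E\setminus A'$, the number of pairs containing $F$ is the number of spanning sets of $M/F$. Hence $M/F$ is odd for some $F\subseteq E\setminus A'$. By Theorem~\ref{thm:parity}, $\cO/F$ has a coflow with all entries in $\{\pm1\}$. Extending it by zeros gives a coflow of $\cO$ with support $E\setminus F\supseteq A$.
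\end{proof}

\section{Applications to colouring}\label{sec:colour}

\subsection{Jaeger's theorem}

Theorem~\ref{thm:cover} takes the place of the lifting step in Jaeger's argument \cite{Jae}.

\begin{theorem}\label{thm:jaeger}
Let $\cO$ be an oriented matroid on $E$ with underlying matroid $M$.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is loopless and its simplification is the union of $k$ odd sets, then $\chi(\cO)\leq2^k$. In particular, this holds if the simplification is the union of $k$ independent sets.
\item If $M$ has $k$ bases with empty intersection, then $\cO$ has a nowhere-zero $2^k$-flow.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $E_0\subseteq E$ contain one element from each parallel class, and write $E_0=A_1\cup\dots\cup A_k$ with each $A_i$ odd. By Theorem~\ref{thm:cover}, there are coflows $X^i\in\{0,\pm1\}^E$ with $A_i\subseteq\supp X^i$. Suppose that $e$ and $f$ are parallel. By \ref{o:orth} there is a sign $\sigma$ such that $Y_e=\sigma Y_f$ for every cocircuit $Y$, and hence for every coflow. Thus the supports of $X^1,\dots,X^k$ cover $E$, and Lemma~\ref{lem:combine} applies. The second assertion follows from Lemma~\ref{lem:oddsets}.

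For (b), the complements of the $k$ bases are independent in $M^*$ and cover $E$. We apply (a) to $\cO^*$.
\end{proof}

For example, every oriented matroid with two disjoint bases has a nowhere-zero $4$-flow.

\subsection{Excluding a clique minor}

We next prove the analogue of Wagner's theorem for oriented matroids without long line minors.

\begin{theorem}\label{thm:wagner}
Let $\ell,t\geq2$, and let $\cO$ be a loopless oriented matroid whose underlying matroid has no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor. Then $\chi(\cO)\leq2^{\lambda(\ell,t)}$.
\end{theorem}

\begin{proof}
Let $M_0$ be the simplification of the underlying matroid. Every restriction of $M_0$ is simple and has neither of the two minors. Theorem~\ref{thm:density} gives $|A|\leq\lambda(\ell,t)\,r(A)$ for every subset $A$ of its ground set. By Theorem~\ref{thm:edmonds}, $M_0$ is the union of $\lambda(\ell,t)$ independent sets. The result now follows from Theorem~\ref{thm:jaeger}(a).
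\end{proof}

Since $M(K_t)$ has an orientation with chromatic number $t$, we obtain an exact criterion.

\begin{corollary}\label{cor:class}
Let $\cM$ be a minor-closed class of matroids which does not contain every rank two uniform matroid. Then $\chi$ is bounded on the orientations of the loopless members of $\cM$ if and only if $M(K_t)\notin\cM$ for some $t$.
\end{corollary}

The hypothesis holds for every minor-closed class of $GF(q)$-representable matroids, because such a class does not contain $U_{2,q+2}$. The orientations themselves need not be realisable.

\subsection{Frame matroids}

A \emph{biased graph} is a graph $G=(V,E)$ with a family of cycles, called \emph{balanced}, such that no theta subgraph contains exactly two balanced cycles. A subgraph is balanced if all its cycles are. The associated \emph{frame matroid} on $E$ has rank function $r(A)=|V|-b(A)$, where $b(A)$ is the number of balanced components of $(V,A)$; see \cite{Zas}. Its restriction to the edge set of a balanced subgraph is the cycle matroid of that subgraph. Frame matroids include graphic, signed-graphic and bicircular matroids, as well as all lines.

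Let $w(t)$ denote the largest chromatic number of a graph with no $K_t$-minor. We have $w(t)=O(t)$ by \cite{NS}.

\begin{theorem}\label{thm:frame}
Let $t\geq2$, and let $\cO$ be a loopless oriented matroid whose underlying matroid $M$ is a frame matroid with no $M(K_t)$-minor. Then $\chi(\cO)<4w(t)$. In particular, $\chi(\cO)=O(t)$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a biased graph representing $M$, and let $c$ be its number of components. Let $F$ be the closure in $M$ of a maximal forest of $G$. Then $(V,F)$ has $c$ components and $r(F)=|V|-c$, so $(V,F)$ is balanced. Hence $M|F$ is the cycle matroid of $(V,F)$, and this graph has no loops and no $K_t$-minor.

Put $k=\lceil\log_2w(t)\rceil$ and colour $(V,F)$ properly with binary strings of length $k$. For each $i$, the edges of $F$ whose ends differ in position $i$ form a bipartite graph, and these $k$ graphs cover $F$. By Lemma~\ref{lem:oddsets} and Theorem~\ref{thm:cover}, there are coflows $X^1,\dots,X^k\in\{0,\pm1\}^E$ of $\cO$ whose supports cover $F$.

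The matroid $M$ is the direct sum of its restrictions to the components of $G$. Let $(V',E')$ be a component with $E'\not\subseteq F$. Then $F\cap E'$ is a proper flat of $M|E'$ of rank $|V'|-1$, and $r(E')\leq|V'|$. Hence $E'\setminus F$ is the support of a cocircuit of $\cO$. These cocircuits have disjoint supports, so their sum $X^0$ is a $\{0,\pm1\}$-coflow with support $E\setminus F$. Lemma~\ref{lem:combine} now gives $\chi(\cO)\leq2^{k+1}<4w(t)$.
\end{proof}

\section{\boldmath Two families of $3$-connected examples}\label{sec:examples}

We now show that a $3$-connected non-regular oriented matroid can be close to regular in two senses. Both of our families are realisable.

\subsection{The dimension of the flow lattice}

Let $s\geq2$ and let $u_0,u_1,\dots,u_s$ be the standard basis of $\RR^{s+1}$. Let $\cN_s$ be the oriented matroid realised by the $3s+1$ vectors
\[
z=u_0,\qquad a_i=u_i+u_0,\quad b_i=u_i-u_0\quad(1\leq i\leq s),\qquad
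c_i=u_i-u_{i+1}\quad(1\leq i<s),\qquad c_s=u_s+u_1 \, .
\]

\begin{lemma}\label{lem:3conn}
The underlying matroid of $\cN_s$ is $3$-connected and not regular.
\end{lemma}

\begin{proof}
The points $u_0,-u_0,u_1,\dots,u_s$ are affinely independent. Up to scaling, the vectors other than $c_s$ are the differences along the edges of the graph obtained from the path $u_1u_2\dots u_s$ by adding two adjacent vertices $\pm u_0$ joined to every vertex of the path. This graph is simple and $3$-connected, so its cycle matroid is $3$-connected. The element $c_s$ is not a loop or a coloop and is parallel to no other element. Hence adding it preserves $3$-connectivity, see \cite[Section 8.2]{Oxl}.

Contracting $c_1,\dots,c_{s-1}$ identifies $u_1,\dots,u_s$. The elements $z,a_1,b_1,c_s$ then become $u_0$, $u_1+u_0$, $u_1-u_0$ and $2u_1$, which form a $U_{2,4}$-minor.
\end{proof}

\begin{lemma}\label{lem:equations}
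For every cocircuit $Y$ of $\cN_s$, the number $Y_{a_i}-Y_{b_i}$ does not depend on $i$.
\end{lemma}

\begin{proof}
Let $H$ be the zero set of $Y$. The vectors orthogonal to $H$ form a one-dimensional space. It is spanned by a vector $y=(y_0,\dots,y_s)$ with $Y_e=\sgn\langle y,e\rangle$ for all $e$. Thus
\[
Y_{a_i}-Y_{b_i}=\sgn(y_i+y_0)-\sgn(y_i-y_0) \, .
\]
If $y_0=0$ this is zero for all $i$. Replacing $Y$ by $-Y$ if necessary, we may therefore assume that $y_0>0$. If $c_1,\dots,c_s\in H$ then $y_1=\dots=y_s=-y_1$. In this case $y_i=0$ and $Y_{a_i}-Y_{b_i}=2$ for all $i\geq1$.

Suppose instead that some $c_j\notin H$. Regard $c_1,\dots,c_s$ as the edges of a cycle on $\{1,\dots,s\}$. The edges in $H$ divide this cycle into paths, some of which may be single vertices. Let $P$ be one of these paths, and note that $|y_i|$ is constant on $P$. Choosing signs successively along $P$, we obtain a vector $y'$ which is $\pm1$ on $P$, is zero elsewhere, and is orthogonal to every $c_j\in H$. Since $y'_0=0$, the vector $y'$ is not a multiple of $y$, so it is not orthogonal to all of $H$. Hence $a_i\in H$ or $b_i\in H$ for some $i\in P$, and so $|y_i|=y_0$ throughout $P$. As $P$ was arbitrary, $Y_{a_i}-Y_{b_i}=1$ for all $i$.
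\end{proof}

\begin{theorem}\label{thm:dimension}
For every $n\geq7$ with $n\equiv1\pmod3$, there is a $3$-connected non-regular oriented matroid on $n$ elements whose flow lattice has dimension at most $(2n+4)/3$.
\end{theorem}

\begin{proof}
Write $n=3s+1$ and take $\cN_s^*$, which is $3$-connected and non-regular by Lemma~\ref{lem:3conn}. Its flows are the coflows of $\cN_s$. By Lemma~\ref{lem:equations} they satisfy the $s-1$ independent equations $x_{a_i}-x_{b_i}=x_{a_1}-x_{b_1}$ for $2\leq i\leq s$. The dimension is thus at most $2s+2=(2n+4)/3$.
\end{proof}

In particular, $\cN_3^*$ has ten elements and a flow lattice of dimension at most eight.

\subsection{The number of reversal classes}

Two reorientations of an oriented matroid lie in the same \emph{circuit-cocircuit reversal class} if one can be obtained from the other by repeatedly reversing a positive circuit or a positive cocircuit. Let $\kappa(\cO)$ be the number of these classes, and let $T_M$ be the Tutte polynomial of $M$. Gioan and Yuen \cite{GY} proved that $\kappa(\cO)$ is at most the number of bases $T_M(1,1)$, with equality if and only if $M$ is regular. They asked whether $T_M(1,1)/\kappa(\cO)$ is bounded away from $1$ for non-regular $M$.

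We will use two known results. The first is due to Gioan \cite{Gio}, see also \cite{GY}. If $M$ is regular, then the acyclic reorientations of $\cO$ form $T_M(1,0)$ classes and the totally cyclic reorientations form $T_M(0,1)$ classes. The second is a special case of the convolution formula of \cite{KRS}:
\begin{equation}\label{eq:conv}
T_M(1,1)=\sum_{F\subseteq E}T_{M|F}(0,1)\,T_{M/F}(1,0) \, .
\end{equation}
Only the cyclic flats $F$, that is, the flats which are unions of circuits, contribute to this sum.

Recall that the \emph{whirl} $W^n$ is obtained from the cycle matroid of the wheel with $n$ spokes by relaxing the rim, so that the rim becomes a basis. Whirls are $3$-connected, non-regular and representable over $\RR$. Deleting a rim element or contracting a spoke gives the same matroid as it does in the wheel, and hence gives a regular matroid; see \cite{Oxl}.

\begin{theorem}\label{thm:whirl}
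Let $\cO_n$ be an orientation of $M=W^n$. Then $T_M(1,1)/\kappa(\cO_n)\to1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Consider the reorientations of $\cO_n$ in which the union of the positive circuits is a given set $F$. They correspond to the pairs consisting of a totally cyclic reorientation of $\cO_n|F$ and an acyclic reorientation of $\cO_n/F$. Circuit reversals act on the first member of the pair and cocircuit reversals on the second, and neither changes $F$ \cite{Gio}.

Let $F$ be a cyclic flat other than $\emptyset$ and $E$. Since the rim is a basis, $F$ contains a spoke and omits a rim element. Hence $M/F$ and $M|F$ are both regular, and $F$ accounts for exactly $T_{M|F}(0,1)\,T_{M/F}(1,0)$ classes. By \eqref{eq:conv},
\[
T_M(1,1)\geq\kappa(\cO_n)\geq T_M(1,1)-T_M(1,0)-T_M(0,1) \, .
\]
Put $\alpha=(3+\sqrt5)/2$. The Tutte polynomial of the wheel with $n$ spokes takes the value $\alpha^n+\alpha^{-n}-2$ at $(1,1)$, and the value $2^n-2$ at $(1,0)$ and at $(0,1)$. Relaxing a circuit-hyperplane adds $x+y-xy$ to the Tutte polynomial, and so adds one to each of these values. The result follows because $\alpha>2$.
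\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Long lines} We have not been able to remove the excluded line from Theorem~\ref{thm:wagner}. Our proof uses it to cover the matroid by boundedly many independent sets, and this is impossible for a long line itself. Odd sets are more flexible: any simple matroid of rank two is the union of two of them. By Theorem~\ref{thm:jaeger}, the analogue of Wagner's theorem would follow in full if every simple orientable matroid with no $M(K_t)$-minor were the union of a bounded number of odd sets. This is a question about the underlying matroid alone.

\paragraph{The size of the bound} The bound given by Theorem~\ref{thm:wagner} and \cite{NNR} is doubly exponential in a power of $t$, whereas we know of no examples with chromatic number more than linear in $t$. One source of loss is the factor $2^k$ in Theorem~\ref{thm:jaeger}. Since $K_{2k}$ is the union of $k$ spanning trees, this factor cannot be reduced below $2k$. We do not know whether a bound which is polynomial in $k$ holds for unions of $k$ independent sets.

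\paragraph{The flow lattice} Theorem~\ref{thm:dimension} shows that the flow lattice of a $3$-connected non-regular oriented matroid on $n$ elements can have dimension at most $2n/3+O(1)$. It is natural to ask whether the dimension is always at least $cn$ for some constant $c>0$, and if so whether $c=2/3$ is the correct value.

\end{document}
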